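\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\NZ}{\mathrm{NZ}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\PESD}{P_{\mathrm{Edge\text{-}SD}}}
\newcommand{\PRD}{P_{\mathrm{RD}}}

\title{Matching the Vertex Cover approximation ratios for Feedback Vertex Set
via an extreme point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
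In the Feedback Vertex Set problem (FVS) we seek a cheapest set of vertices
whose deletion leaves an undirected graph acyclic. Like its special case Vertex
Cover, FVS has approximability threshold $2$. The two problems have differed in
the second-order term. Vertex Cover admits ratio $2-\Omega(1/\sqrt{\log n})$,
and ratio $2-(2-o(1))\ln\ln\Delta/\ln\Delta$ in graphs of maximum degree
$\Delta$. For FVS the known guarantees, which date from 1995, have the form
$2-O(1/\Delta)$. We give randomized polynomial-time algorithms that attain both
Vertex Cover ratios for weighted FVS. Under the Unique Games Conjecture the
bounded-degree ratio is optimal, including the constant in the second-order
term. The starting point is the recent extreme point argument of
Chandrasekaran, Chekuri and Kulkarni. We adapt it to show that a fractional
solution can be rounded with ratio better than $2$ on every coordinate that is
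away from $1/2$. The coordinates near $1/2$ are then handled by semidefinite
programming.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be an undirected graph on $n$ vertices with costs
$c:V\to\R_{\ge0}$. A set $X\subseteq V$ is a \emph{feedback vertex set} if
$G-X$ is a forest. The Feedback Vertex Set problem (FVS) asks for such a set of
minimum cost, and we write $\OPT$ for that cost. Bafna, Berman and Fujito
\cite{BBF95,BBF99} and Becker and Geiger \cite{BG96} found $2$-approximations
in the mid 1990s. In graphs of maximum degree $\Delta$, the ratio
$2-2/(3\Delta-2)$ was obtained in \cite{BBF95}. Vertex Cover reduces to FVS, so
no constant below $2$ is possible under the Unique Games Conjecture (UGC)
\cite{KR08}. A recent preprint \cite{OpenAI26} proves the same hardness for
Vertex Cover assuming only $\mathrm{P}\neq\mathrm{NP}$.

For Vertex Cover, much more is known about how far below $2$ one can go. The
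ratio $2-\Omega(\log\log n/\log n)$ was reached in 1985 \cite{BE85,MS85}, and
Karakostas \cite{Karakostas09} improved it to $2-\Omega(1/\sqrt{\log n})$. In
graphs of maximum degree $\Delta$, Halperin \cite{Halperin02} obtained
$2-(2-o(1))\ln\ln\Delta/\ln\Delta$, which Austrin, Khot and Safra \cite{AKS11}
proved optimal under UGC. To our knowledge, none of these results had a
counterpart for FVS. The known savings below $2$ were $O(1/\Delta)$ in bounded
degree and polynomially small in $n$ in general. This leaves open whether FVS is
harder to approximate than Vertex Cover in the second-order term, and what its
threshold is in bounded-degree graphs.

In this paper we match both Vertex Cover ratios and determine that threshold.

\begin{theorem}[General Graphs]\label{thm:general}
There is a randomized polynomial-time algorithm that returns a feedback vertex
set of expected cost at most $(2-\Omega(1/\sqrt{\log n}))\,\OPT$.
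\end{theorem}

Let $D(G)$ be the largest average degree of a simple graph that has a
subdivision contained in $G$. Clearly $D(G)$ is at most the maximum degree of
$G$.

\begin{theorem}[Bounded Degree]\label{thm:degree}
For every $\epsilon>0$ and every sufficiently large $\Delta$, the following
hold.
\begin{enumerate}
\item There is a randomized polynomial-time algorithm that, on graphs with
$D(G)\le\Delta$, returns a feedback vertex set of expected cost at most
\[
\Bigl(2-(2-\epsilon)\frac{\ln\ln\Delta}{\ln\Delta}\Bigr)\OPT .
\]
\item Under UGC, it is NP-hard (under randomized reductions) to approximate FVS
within $2-(2+\epsilon)\ln\ln\Delta/\ln\Delta$, even with unit costs and maximum
degree at most $\Delta$.
\end{enumerate}
\end{theorem}

Part 2 is an immediate consequence of \cite{AKS11}, and our contribution is
Part 1. We have no matching lower bound for Theorem~\ref{thm:general}. However,
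any improvement to the order of its second term would also improve the best
ratio known for Vertex Cover.

The algorithms rest on two polyhedra. For $F\subseteq E$, let $V(F)$ be the set
of endpoints of edges in $F$, let $d_F(u)$ be the number of edges of $F$ at
$u$, and let $b(F):=|F|-|V(F)|+1$.

\begin{definition}[Edge Strong Density Polyhedron \cite{CCK26}]
\[
\PESD(G):=\Bigl\{x\in[0,1]^V:\ \sum_{u\in V(F)}(d_F(u)-1)x_u\ge b(F)\quad
\forall\,\emptyset\ne F\subseteq E\Bigr\}.
\]
\end{definition}

\begin{definition}[Relaxed Density Polyhedron]
\[
\PRD(G):=\Bigl\{z\in\R_{\ge0}^V:\ \sum_{u\in V(F)}d_F(u)z_u\ge b(F)\quad
\forall\,\emptyset\ne F\subseteq E\Bigr\}.
\]
\end{definition}

Chandrasekaran, Chekuri and Kulkarni \cite{CCK26} showed that $\PESD(G)$
contains the indicator vector of every feedback vertex set and has a
polynomial-time separation oracle. They also showed that each of its extreme
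points has a coordinate of value at least $1/2$, provided that $G$ has a cycle.
Iterative rounding therefore pays at most $2x_u$ per unit of cost at each
vertex $u$. To go below $2$ we need room in this bound, and we find it by
running their argument on the larger polyhedron $\PRD(G)$.

\begin{theorem}[Extreme Point Property of Relaxed Density Polyhedron]
\label{thm:extreme}
If $G$ contains a cycle, then every extreme point $z$ of $\PRD(G)$ has a
coordinate $z_u\ge1/2$.
\end{theorem}

\begin{theorem}[Rounding Away from $1/2$]\label{thm:away}
Let $h(t):=\min\{1,\max\{3t/2,\ 3t-1/2\}\}$. Given $x\in\PESD(G)$, a feedback
vertex set of cost at most $\sum_{u\in V}c_u\,h(x_u)$ can be found in
deterministic polynomial time.
\end{theorem}

We have $h(t)\le2t$, with equality only at $t=0$ and $t=1/2$. So a fractional
solution is hard to round only if almost all of its cost sits on coordinates
close to $1/2$.

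\subsection{Technical Overview and AI Disclosure}
All graphs are finite and simple. The algorithms for Vertex Cover have two
ingredients. Coordinates away from $1/2$ are rounded with ratio better than $2$
by simple thresholding. Among the coordinates near $1/2$, a semidefinite
program (SDP) identifies a large independent set, which is left out of the
cover. Neither ingredient carries over directly to FVS.

Thresholding fails because the vertices with $x_u<1/2$ may span many cycles.
Theorem~\ref{thm:away} takes its place. We follow the template of
\cite{CCK26}. If all coordinates are below $1/2$, then the constraints are
supermodular and the tight ones uncross to a laminar basis. An induction then
shows that each set in the basis has more support vertices than it has basis
sets below it. The coefficients of $\PRD(G)$ exceed those of $\PESD(G)$ by one,
and this difference lets us shrink $x$ before rounding it.

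The second ingredient meets two obstacles. First, an optimal solution keeps a
forest and not an independent set, so adjacent vertices need not receive nearly
antipodal vectors. We add orientation variables to the SDP, which ensure that
the exceptional pairs are sparse. Second, the vertices near $1/2$ interact
through vertices of tiny value, and we cannot afford to delete all of those. We
cut the tiny vertices into trees of small weight. The density constraints then
give an ordering of the vertices near $1/2$ in which each vertex has few
troublesome connections to its predecessors. Greedy selection along this
ordering turns the Vertex Cover roundings into roundings for FVS.

\paragraph{Declaration.} The results and the text of this paper were produced
by an AI system. The proofs have not been formally verified.

\subsection{Related Work}
The inequalities of $\PESD(G)$ for induced subgraphs are due to Chudak,
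Goemans, Hochbaum and Williamson \cite{CGHW98}. Weighting vertices by their
degree, as $\PRD(G)$ does, appears in the analyses of \cite{BG96,CGHW98}.
Conditional supermodularity was introduced by Chandrasekaran, Chekuri, Fiorini,
Kulkarni and Weltge \cite{CCFKW25}, and the use of a laminar basis in iterative
rounding goes back to Jain \cite{Jain01}. Orientation variables were used in LP
relaxations of FVS in \cite{CM16,CCFKW25}.

The Gaussian threshold rounding in Section~\ref{sec:degree} is that of Karger,
Motwani and Sudan \cite{KMS98}, with parameters as in Halperin
\cite{Halperin02}. In Section~\ref{sec:general} we follow Karakostas
\cite{Karakostas09} in using the separated sets of Arora, Rao and Vazirani
\cite{ARV09}. We quote their theorem in the symmetric form of Agarwal,
Charikar, Makarychev and Makarychev \cite{ACMM05}. Approximation schemes for FVS
are known in more restricted classes such as minor-free graphs; see
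\cite{LZ18} and the references there.

\paragraph{Organization.} Section~\ref{sec:extreme} proves
Theorems~\ref{thm:extreme} and~\ref{thm:away}. Section~\ref{sec:sdp} presents
the SDP and reduces its rounding to a sampling problem.
Section~\ref{sec:ratios} solves the sampling problem in two ways and derives
Theorems~\ref{thm:general} and~\ref{thm:degree}.

\section{Extreme Point Property of Relaxed Density Polyhedron}
\label{sec:extreme}
To prove Theorem~\ref{thm:extreme}, suppose for contradiction that $G$ has a
cycle and that $z$ is an extreme point of $\PRD(G)$ with $z_u<1/2$ for all $u$.
This assumption is in force until Section~\ref{sec:iter}.

\paragraph{Notation.} Let $w_{uv}:=1-z_u-z_v$ for $uv\in E$, so that
$w_{uv}>0$. The constraint for $F$ reads $w(F)\le|V(F)|-1$. For a non-empty set
$S\subseteq V$, let $E[S]$ be the set of edges inside $S$ and put
\[
f(S):=w(E[S])-|S|+1,\qquad \row(S):=\sum_{uv\in E[S]}(1_u+1_v)\in\R^V,
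\]
where $1_u$ is the unit vector of $u$. Feasibility gives $f(S)\le0$. We call
$S$ \emph{tight} if $f(S)=0$. Singletons are tight and have row zero. Let
$Z:=\{u:z_u=0\}$ and $\NZ(S):=S\setminus Z$.

Suppose that the constraint for $F$ holds with equality. Since $w>0$ and
$f(V(F))\le0$, we get that $F=E[V(F)]$ and that $V(F)$ is tight. The
coefficient vector of this constraint is $\row(V(F))$. As $z$ is an extreme
point, the rows of the tight sets together with $\{1_u:u\in Z\}$ span $\R^V$.

\subsection{Conditional Supermodularity and Uncrossing}
\begin{lemma}[Uncrossing Tight Sets]\label{lem:uncross}
If $A$ and $B$ are tight and $A\cap B\neq\emptyset$, then $A\cap B$ and
$A\cup B$ are tight, and $\row(A)+\row(B)=\row(A\cap B)+\row(A\cup B)$.
\end{lemma}
\begin{proof}
Let $E'$ be the set of edges between $A\setminus B$ and $B\setminus A$. Then
\[
0=f(A)+f(B)=f(A\cap B)+f(A\cup B)-w(E').
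\]
Each of the three terms on the right is at most zero, so all three vanish. As
$w>0$, we have $E'=\emptyset$. Hence every edge lies in as many of
$E[A],E[B]$ as of $E[A\cap B],E[A\cup B]$, which gives the row identity.
\end{proof}

\subsection{Laminar Basis Structure}
\begin{lemma}[Laminar Basis]\label{lem:basis}
There is a laminar family $\cL$ of tight sets such that the vectors $\row(S)$
for $S\in\cL$ and $1_u$ for $u\in Z$ form a basis of $\R^V$. In particular,
$|\cL|=|\NZ(V)|$.
\end{lemma}
\begin{proof}
Let $\cL'$ be an inclusionwise maximal laminar family of tight sets, and let
$W$ be the span of its rows. It suffices to show that $W$ contains the row of
every tight set, since we may then extend $\{1_u:u\in Z\}$ to a basis using
rows from $\cL'$.

Otherwise, take a largest tight set $A$ with $\row(A)\notin W$. By maximality
of $\cL'$, some $B\in\cL'$ crosses $A$, meaning that $A$ and $B$ intersect and
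neither contains the other. Take such a $B$ that is inclusionwise minimal. By
Lemma~\ref{lem:uncross} and the choice of $A$, we have $\row(A\cup B)\in W$,
and therefore $\row(A\cap B)\notin W$.

Now $A\cap B$ crosses no $T\in\cL'$. This is clear if $T\supseteq B$ or
$T\cap B=\emptyset$. If $T\subsetneq B$, then $T$ does not cross $A$ and does
not contain $A$, so $T\subseteq A\cap B$ or $T\cap A=\emptyset$. Thus the tight
set $A\cap B$ can be added to $\cL'$, a contradiction.
\end{proof}

\begin{lemma}[Growth Needs Support]\label{lem:growth}
If $A\subsetneq B$ are tight and $B\setminus A\subseteq Z$, then
$\row(B)-\row(A)$ lies in the span of $\{1_u:u\in Z\}$.
\end{lemma}
\begin{proof}
Let $K$ range over the vertex sets of the components of $G[B\setminus A]$, and
let $\gamma(K)$ be the total weight of the edges between $K$ and $A$. Edges
inside $K$ have weight $1$. Since $K$ is connected and $f(K)\le0$, we have
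$|E[K]|=|K|-1$. Consequently $f(A\cup K)=\gamma(K)-1$ and
$f(B)=\sum_K(\gamma(K)-1)$. Every summand is at most zero and $f(B)=0$, so
$\gamma(K)=1$ for all $K$.

An edge from $K$ to $a\in A$ has weight $1-z_a>1/2$. So there is exactly one
such edge for each $K$, and it has $z_a=0$. Hence every edge of
$E[B]\setminus E[A]$ has both ends in $Z$.
\end{proof}

\subsection{Counting Lemma for Contradiction}
For $S\in\cL$, let $k_S$ be the number of members of $\cL$ contained in $S$,
including $S$ itself.

\begin{lemma}[Surplus]\label{lem:surplus}
Every $S\in\cL$ satisfies $|\NZ(S)|\ge k_S+1$.
\end{lemma}
\begin{proof}
We use induction. Let $C_1,\ldots,C_r$ be the children of $S$ in $\cL$, so that
$k_S=1+\sum_j k_{C_j}$.

\textbf{Case $r=0$.} We have $|S|\ge2$ because $\row(S)\neq0$. If
$|\NZ(S)|\le1$, choose $a\in S$ with $S\setminus\{a\}\subseteq Z$.
Lemma~\ref{lem:growth} applied to $\{a\}\subsetneq S$ then contradicts the
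linear independence in Lemma~\ref{lem:basis}. So $|\NZ(S)|\ge2$.

\textbf{Case $r=1$.} By Lemma~\ref{lem:growth} and linear independence,
$S\setminus C_1\not\subseteq Z$. So $|\NZ(S)|\ge|\NZ(C_1)|+1\ge k_S+1$.

\textbf{Case $r\ge2$.} The children are disjoint, so
$|\NZ(S)|\ge\sum_j(k_{C_j}+1)\ge k_S+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extreme}]
The constraint for a cycle shows that $z\ne0$, so $\cL\neq\emptyset$. Summing
Lemma~\ref{lem:surplus} over the maximal members of $\cL$, which are disjoint,
gives $|\NZ(V)|\ge|\cL|+1$. This contradicts Lemma~\ref{lem:basis}.
\end{proof}

\subsection{Iterative Rounding via Relaxed Density Polyhedron}\label{sec:iter}
\begin{corollary}\label{cor:iter}
In polynomial time one can find a feedback vertex set of cost at most
$2\min\{c^Tz:z\in\PRD(G)\}$.
\end{corollary}
\begin{proof}
For $z\ge0$ put $w^+_{uv}:=\max\{0,1-z_u-z_v\}$. Then $z\notin\PRD(G)$ if and
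only if some non-empty $S$ has $w^+(E[S])>|S|-1$. In that case the edges of
positive weight in $E[S]$ give a violated constraint. We can test this with one
submodular minimization for each vertex that $S$ might contain. Hence an
optimal extreme point $z$ can be computed in polynomial time \cite{GLS88}.

While $G$ has a cycle, compute such a $z$, take a vertex $u$ with $z_u\ge1/2$
by Theorem~\ref{thm:extreme}, and move $u$ from $G$ to the solution. The
restriction of $z$ lies in $\PRD(G-u)$, so the LP optimum drops by at least
$c_u/2$ in this step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:away}]
Let $U:=\{u:x_u<1/2\}$. We put $V\setminus U$ in the solution, which is
affordable because $h(t)=1$ for $t\ge1/2$. For $u\in U$ define
\[
z_u:=h(x_u)/2=\max\{3x_u/4,\ 3x_u/2-1/4\}.
\]
By Corollary~\ref{cor:iter}, it suffices to prove that $z\in\PRD(G[U])$. We
verify the constraint for a non-empty $F\subseteq E[U]$ by induction on $|F|$.

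If $|F|=1$, then $b(F)=0$. If $|F|>1$ and some $e\in F$ has an end of degree
one, then $b(F-e)\ge b(F)$, and the constraint for $F$ follows from that for
$F-e$. Otherwise $d_F(u)\ge2$ for all $u\in V(F)$. We have the two bounds
\[
\sum_{u\in V(F)}\frac{d_F(u)-2}{2}\ =\ b(F)-1\ \le\ b(F)\ \le\
\sum_{u\in V(F)}(d_F(u)-1)x_u .
\]
Write $b(F)=\frac32b(F)-\frac12b(F)$. Using the upper bound on the first term
and the lower bound on the second, we get
\[
b(F)\le\sum_{u\in V(F)}\Bigl(2\cdot\frac{3x_u}{4}
+(d_F(u)-2)\Bigl(\frac{3x_u}{2}-\frac14\Bigr)\Bigr)
\le\sum_{u\in V(F)}d_F(u)z_u.\qedhere
\]
\end{proof}

\section{A Semidefinite Relaxation and Its Rounding}\label{sec:sdp}
From now on all costs are positive, since vertices of cost zero can be put in
the solution.

\subsection{The Relaxation}
The variables are unit vectors $a_0$ and $(a_v)_{v\in V}$, and numbers
$o_{e,v}\ge0$ for every edge $e$ and every end $v$ of $e$. We abbreviate
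\[
x_v:=\frac{1-\langle a_0,a_v\rangle}{2},\qquad
y_{uv}:=\frac{\langle a_0+a_u,\ a_0+a_v\rangle}{4}.
\]
The intention is that $x_v$ indicates that $v$ is deleted, and $y_{uv}$ that
both $u$ and $v$ are kept. Let $P$ be a path with distinct ends $u$ and $v$,
whose edges at $u$ and $v$ are $e$ and $e'$ (possibly $e=e'$). We write
$o(P):=o_{e,u}+o_{e',v}$, and $\inn(P)$ for the set of interior vertices of
$P$. The SDP minimizes $c^Tx$ subject to
\begin{align}
&x\in\PESD(G),\label{eq:density}\\
&\|p-q\|^2\le\|p-r\|^2+\|r-q\|^2
 &&\forall\,p,q,r\in\{\pm a_0\}\cup\{\pm a_v:v\in V\},\label{eq:triangle}\\
&\textstyle\sum_{e\ni v}o_{e,v}\le1&&\forall\,v\in V,\label{eq:indegree}\\
&y_{uv}\le o(P)+x(\inn(P))&&\forall\text{ paths $P$ with ends }u\ne v.
\label{eq:path}
\end{align}

\begin{lemma}\label{lem:valid}
The optimum of the SDP is at most $\OPT$.
\end{lemma}
\begin{proof}
Let $X$ be a feedback vertex set. Put $a_v=-a_0$ for $v\in X$ and $a_v=a_0$
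otherwise. Root each tree of $G-X$, set $o_{e,v}=1$ if $e$ joins $v$ to its
parent, and set all other $o_{e,v}$ to zero. Constraints
\eqref{eq:density}--\eqref{eq:indegree} hold. Constraint \eqref{eq:path} is
trivial if $P$ meets $X$. Otherwise $P$ lies in a rooted tree. One of its ends
is not the top vertex of $P$, and that end is joined to its parent by an edge
of $P$. So $o(P)\ge1$.
\end{proof}

Constraint \eqref{eq:density} is separated as in \cite{CCK26}. Constraint
\eqref{eq:path} is separated by a shortest path computation for each choice of
the ends and end edges of $P$. So the ellipsoid method solves the SDP in
polynomial time up to an exponentially small error \cite{GLS88}. As is
customary, we suppress this error and those from finite-precision arithmetic.

Fix an optimal solution. Taking $p=-a_u$, $q=-a_v$ and $r=a_0$ in
\eqref{eq:triangle} shows that $y_{uv}\ge0$. Expanding the definitions gives
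\begin{equation}\label{eq:identity}
\|a_u+a_v\|^2=8y_{uv}+4(x_u+x_v-1).
\end{equation}

\paragraph{Notation.} Let $\eta:=1/100$, and let $\delta\in(0,1/100]$ be a
parameter. Partition $V$ into
\[
L:=\{v:x_v<\eta\},\qquad M:=\{v:\eta\le x_v\le1/2+\delta\},\qquad
H:=\{v:x_v>1/2+\delta\}.
\]
Let $\val(U):=\sum_{v\in U}c_vx_v$. Let $\Delta\ge1$ be a given upper bound on
$D(G)$; the choice $\Delta=n$ is always allowed.

\begin{definition}[Sampler]
Let $M'\subseteq M$, $\phi\in(0,1]$ and $\Lambda\ge1$. A
\emph{$(\phi,\Lambda)$-sampler on $M'$} is a polynomial-time algorithm that
outputs a random set $J\subseteq M'$ such that, for all distinct $u,v\in M'$,
\[
\Pr[v\in J]=\phi\qquad\text{and}\qquad
\Pr[u,v\in J]\le\Lambda\phi\,(y_{uv}+1/\Delta).
\]
\end{definition}

The rest of this section proves the following.

\begin{theorem}[From Samplers to Feedback Vertex Sets]\label{thm:transfer}
Suppose we have a $(\phi,\Lambda)$-sampler on a set $M'\subseteq M$ with
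$c(M')\ge\lambda\,c(M)$. Then in randomized polynomial time we can find a
feedback vertex set of expected cost at most
\[
\max\Bigl\{1.9,\ \ \frac{2}{1+2\delta},\ \
2-\frac{\lambda\phi}{360000\,\Lambda}\Bigr\}\cdot\OPT .
\]
\end{theorem}

\subsection{Cutting the Small Vertices into Pieces}
\begin{lemma}[Pieces]\label{lem:pieces}
In randomized polynomial time we can find $X_0\subseteq L$ with
$\E[c(X_0)]\le102\,\val(L)$ such that $G[L]-X_0$ is a forest. Moreover, each of
its components $T$ has a root $r_T$ such that every path in $T$ starting at
$r_T$ has total $x$-value less than $\eta$.
\end{lemma}
\begin{proof}
The restriction of $x$ to $L$ lies in $\PESD(G[L])$. By Theorem~\ref{thm:away},
we can delete a set of cost at most $\frac32\val(L)$ from $G[L]$ to obtain a
forest. Root each tree of this forest. Let $\dep(v)$ be the total $x$-value of
the path from the root to $v$, including both ends.

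Choose $\theta\in[0,\eta)$ uniformly. Delete each $v$ whose interval
$(\dep(v)-x_v,\dep(v)]$ contains a point of $\theta+\eta\mathbb Z$. This happens
with probability $x_v/\eta=100x_v$. Root every remaining component at its top
vertex. The intervals along a path from this vertex tile a half-open interval
that avoids $\theta+\eta\mathbb Z$, so their total length is less than $\eta$.
\end{proof}

We call the components of $G[L]-X_0$ \emph{pieces}. By \eqref{eq:density},
every cycle has total $x$-value at least $1$. Since $2\eta+1/2+\delta<1$, it
follows that
\begin{equation}\label{eq:one}
\text{every vertex of $M$ has at most one neighbor in each piece.}
\end{equation}

Let $S\subseteq M$, and let $j_S(T)$ be the number of vertices of $S$ with a
neighbor in the piece $T$. We call $T$ \emph{$S$-medium} if $3\le j_S(T)<50$,
and \emph{$S$-large} if $j_S(T)\ge50$. An \emph{$S$-link} is a path of one of
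two kinds:
\begin{itemize}
\item an edge of $G[S]$, or
\item for a piece $T$ with $j_S(T)=2$, the path through $T$ that joins the two
neighbors of $T$ in $S$. This path is unique by \eqref{eq:one}.
\end{itemize}
For $v\in S$, let $s_v$ and $t_v$ be the numbers of $S$-medium and $S$-large
pieces adjacent to $v$. Let $\omega_v$ be the sum of $o(P)$ over the $S$-links
$P$ that end at $v$. Let $m_v$ be the number of vertices joined to $v$ by an
$S$-link.

\subsection{Rounding Near $1/2$}
\paragraph{Two key lemmas.} The first lemma provides the ordering of $M$. The
second uses it to build a feedback vertex set that saves on $M'$ and overpays
elsewhere. We derive Theorem~\ref{thm:transfer} from the second lemma before
proving either.

\begin{lemma}[Light Vertex]\label{lem:light}
Every non-empty $S\subseteq M$ contains a vertex $v$ with $t_v\le1$,
$s_v\le5$, $\omega_v\le8$ and $m_v\le8\Delta$.
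\end{lemma}

\begin{lemma}[Saving on the Sampled Vertices]\label{lem:near}
Given a $(\phi,\Lambda)$-sampler on $M'$, we can find in randomized polynomial
time a feedback vertex set $X$ with
\[
\E[c(X)]\le104\,\val(L)+c(M\cup H)-\frac{\phi}{1200\,\Lambda}\,c(M').
\]
\end{lemma}

\subsubsection{Proof of Theorem~\ref{thm:transfer}}
\begin{proof}
We return the cheaper of the solutions from Theorem~\ref{thm:away} and
Lemma~\ref{lem:near}. Its expected cost is at most the average of the two
bounds with weights $1-\beta$ and $\beta$, where $\beta:=1/300$. Set aside the
negative term of Lemma~\ref{lem:near}, and consider the coefficient of $c_v$ in
this average.
\begin{itemize}
\item If $v\in L$, it is at most $(3/2+104\beta)x_v\le1.9\,x_v$.
\item If $\eta\le x_v\le1/2$, then
$h(x_v)=2x_v-\min\{x_v/2,\,1/2-x_v\}\le2x_v-(1-2x_v)/200$. So the coefficient
is
\[
(1-\beta)h(x_v)+\beta\le2x_v+(1-2x_v)\Bigl(\beta-\frac{1-\beta}{200}\Bigr)
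\le2x_v .
\]
\item If $1/2<x_v\le1/2+\delta$, it is $1\le2x_v$.
\item If $v\in H$, it is $1\le2x_v/(1+2\delta)$.
\end{itemize}
We also have $c(M')\ge\lambda\,c(M)\ge\lambda\,\val(M)$. Hence the expected cost
is at most
\[
1.9\,\val(L)+\Bigl(2-\frac{\lambda\phi}{360000\,\Lambda}\Bigr)\val(M)
+\frac{2}{1+2\delta}\val(H).
\]
Finally, $\val(V)\le\OPT$ by Lemma~\ref{lem:valid}.
\end{proof}

\subsubsection{Proof of the Light Vertex Lemma}
\begin{proof}[Proof of Lemma~\ref{lem:light}]
We first show that
\begin{equation}\label{eq:st}
\sum_{v\in S}(0.14\,s_v+0.46\,t_v)\le0.49\,|S|.
\end{equation}
Write $j_T:=j_S(T)$, and let $\cU$ be the set of pieces with $j_T\ge3$. We may
assume $\cU\ne\emptyset$. For each $T\in\cU$ and each $v\in S$ adjacent to $T$,
take the edge from $v$ to $T$ together with the path in $T$ from its end to
$r_T$. Let $F$ be the set of all edges taken. Let $W_T:=V(F)\cap V(T)$ and
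$S':=V(F)\cap S$.

The edges of $F$ inside $W_T$ form a tree. Also $d_F(v)=s_v+t_v$ for $v\in S'$,
and these degrees sum to $\sum_{T\in\cU}j_T$. Therefore
\[
b(F)=\sum_{T\in\cU}(j_T-1)-|S'|+1=\sum_{v\in S'}(s_v+t_v-1)-|\cU|+1 .
\]
Consider $u\in W_T$. The edges of $F$ at $u$, other than the one leading towards
$r_T$, were taken for distinct vertices of $S$. So $d_F(u)-1$ is at most the
number of the $j_T$ chosen paths that contain $u$. By Lemma~\ref{lem:pieces},
\[
\sum_{u\in W_T}(d_F(u)-1)x_u\le\eta\,j_T .
\]
Constraint \eqref{eq:density} for $F$ now gives
\[
\sum_{v\in S'}(s_v+t_v-1)(1-x_v)\le\sum_{T\in\cU}j_T\Bigl(\frac1{j_T}+\eta\Bigr)
\le\sum_{v\in S}(0.35\,s_v+0.03\,t_v).
\]
We have $1-x_v\ge0.49$ on $M$. Moreover, $s_v+t_v-1$ is non-negative on $S'$
and negative on $S\setminus S'$. So the left side is at least
$0.49\sum_{v\in S}(s_v+t_v-1)$, and \eqref{eq:st} follows.

Next, distinct $S$-links are edge-disjoint, so each variable $o_{e,v}$ occurs in
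$o(P)$ for at most one of them. By \eqref{eq:indegree}, the values $o(P)$ sum to
at most $|S|$. Each link has two ends, so $\sum_{v\in S}\omega_v\le2|S|$.

The interiors of the $S$-links are disjoint from each other and from $S$.
Choosing one link for each linked pair therefore gives a subdivision of a simple
graph on $S$ with degrees $m_v$. Hence $\sum_{v\in S}m_v\le\Delta|S|$.

By averaging, some $v\in S$ satisfies
\[
0.14\,s_v+0.46\,t_v+0.1\,\omega_v+0.1\,m_v/\Delta\le0.49+0.2+0.1=0.79 .
\]
All four terms are non-negative and $s_v,t_v$ are integers, so $v$ is as
required.
\end{proof}

\subsubsection{Proof of the Saving Lemma}
\begin{proof}[Proof of Lemma~\ref{lem:near}]
Compute $X_0$ by Lemma~\ref{lem:pieces} and condition on it. Apply
Lemma~\ref{lem:light} repeatedly, each time removing the vertex found. Listing
the vertices in reverse order of removal gives an ordering $v_1,v_2,\ldots$ of
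$M$ in which $v_i$ satisfies the bounds of that lemma for
$S_i:=\{v_1,\ldots,v_i\}$.

A \emph{back-link} of $v_i$ is an $S_i$-link that ends at $v_i$. A back-link $P$
is \emph{long} if $x(\inn(P))\ge o(P)+1/\Delta$, and \emph{short} otherwise. Let
$\Gamma(v_i)$ be the set of $u\in S_i\setminus\{v_i\}$ such that $u$ and $v_i$
are adjacent to a common $S_i$-medium piece or are joined by a short back-link
of $v_i$. The algorithm is as follows.
\begin{enumerate}
\item Draw $J$ from the sampler. Form $J'$ by keeping each vertex of $J$
independently with probability $\rho:=1/(600\Lambda)$.
\item Let $I:=\{v\in J':\Gamma(v)\cap J'=\emptyset\}$.
\item For every long back-link with both ends in $J'$, put its cheapest interior
vertex in a set $X_1$. The interior of a long back-link is non-empty.
\item Return $X:=X_0\cup X_1\cup H\cup(M\setminus I)$.
\end{enumerate}

\textbf{Feasibility.} Suppose that $G-X$ has a cycle $C$. The pieces are the
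components of a forest, so $C$ meets $I$. By \eqref{eq:one}, it meets $I$ at
least twice. Let $v_i$ be the last vertex of $I$ on $C$ in our ordering. Follow
$C$ from $v_i$ in each direction up to the next vertex of $I$. This gives two
paths, each of which is a single edge or has its interior in one piece. By
\eqref{eq:one}, they do not use the same piece.

At most one $S_i$-large piece is adjacent to $v_i$, so one of the two paths, say
$P$, uses no such piece. Let $u\in I\cap S_i$ be its other end. Then $P$ passes
through an $S_i$-medium piece or is a back-link of $v_i$. If it passes through a
medium piece or is a short back-link, then $u\in\Gamma(v_i)\cap J'$,
contradicting $v_i\in I$. If it is a long back-link, then it contains a vertex
of $X_1$, which is again a contradiction.

\textbf{The saving.} For distinct $u,v\in M$ we have
\begin{equation}\label{eq:pair}
\Pr[u,v\in J']\le\rho^2\phi\cdot\min\{1,\ \Lambda(y_{uv}+1/\Delta)\}.
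\end{equation}
Fix $v\in M'$. At most $5\cdot48=240$ vertices belong to $\Gamma(v)$ because of
medium pieces. For each other $u\in\Gamma(v)$, choose a short back-link $P$
between $u$ and $v$. By \eqref{eq:path},
\[
y_{uv}+1/\Delta\le o(P)+x(\inn(P))+1/\Delta\le2\,o(P)+2/\Delta .
\]
Summed over these $u$, the right side is at most
$2\omega_v+2m_v/\Delta\le32$. By \eqref{eq:pair} and a union bound,
\[
\Pr[v\in I]\ge\rho\phi-\rho^2\phi\,(240+32\Lambda)\ge\frac{\rho\phi}{2}
=\frac{\phi}{1200\,\Lambda}.
\]

\textbf{The cost of $X_1$.} Let $P$ be a long back-link with ends $u$ and $v$.
By \eqref{eq:path}, we have $y_{uv}+1/\Delta\le2\,x(\inn(P))$. Since
$\rho^2\phi\Lambda\le1$, inequality \eqref{eq:pair} gives
$\Pr[u,v\in J']\le2\,x(\inn(P))$. The cheapest interior vertex of $P$ costs at
most $\val(\inn(P))/x(\inn(P))$. So $P$ contributes at most $2\,\val(\inn(P))$
to $\E[c(X_1)]$.

A piece contains the interior of at most one back-link, namely the one that
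joins its first two neighbors in the ordering. Hence
$\E[c(X_1)]\le2\,\val(L)$. Adding $\E[c(X_0)]\le102\,\val(L)$ and the expected
cost of $H\cup(M\setminus I)$ proves the lemma.
\end{proof}

\section{Approximation Ratios via Samplers}\label{sec:ratios}
It remains to construct samplers. We may assume that $n\ge3$ and
$M\neq\emptyset$, since for $M=\emptyset$ the empty set serves as a sampler with
any parameters. By \eqref{eq:identity},
\begin{equation}\label{eq:antipodal}
\|a_u+a_v\|^2\le8(y_{uv}+\delta)\qquad\text{for all distinct }u,v\in M.
\end{equation}

\subsection{General Graphs}\label{sec:general}
We use the symmetric version of the Arora--Rao--Vazirani theorem \cite{ARV09}.
It says that a symmetric set of unit vectors obeying the triangle inequalities
contains large, well-separated subsets $S$ and $-S$.

\begin{theorem}[Agarwal, Charikar, Makarychev and Makarychev \cite{ACMM05}]
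\label{thm:acmm}
There are constants $\kappa,\lambda_0>0$ with the following property. Let
$p_1,\ldots,p_N$ be unit vectors, not necessarily distinct, with $N\ge2$.
Suppose that the vectors $\pm p_i$ satisfy the triangle inequalities for squared
Euclidean distance. Then a randomized polynomial-time algorithm finds a set
$R\subseteq\{1,\ldots,N\}$ with $|R|\ge\lambda_0N$, and signs
$\sigma_i\in\{\pm1\}$, such that
$\|\sigma_ip_i+\sigma_jp_j\|^2\ge\kappa/\sqrt{\ln N}$ for all $i,j\in R$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\Delta:=n$ and
$\delta:=\min\{1/100,\ \kappa/(16\sqrt{\ln(2n)})\}$. Take
$\lfloor2nc_v/c(M)\rfloor$ copies of $a_v$ for each $v\in M$. The total number
$N$ of copies satisfies $n\le N\le2n$. By \eqref{eq:triangle}, we can apply
Theorem~\ref{thm:acmm} to them. Its output can be checked, so we repeat it until
it succeeds.

At least $\lambda_0n/2$ members of $R$ have the same sign. Let $M'$ be the set of
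vertices with a copy among these members. A vertex with $k$ copies costs at least
$k\,c(M)/(2n)$, so $c(M')\ge\lambda_0c(M)/4$. For distinct $u,v\in M'$ we have
$\|a_u+a_v\|^2\ge16\delta$, and hence $y_{uv}\ge\delta$ by
\eqref{eq:antipodal}.

Let $J$ contain each vertex of $M'$ independently with probability $\delta$. Then
$\Pr[u,v\in J]=\delta^2\le\delta\,y_{uv}$, so this is a $(\delta,1)$-sampler on
$M'$. Theorem~\ref{thm:transfer} with $\lambda=\lambda_0/4$ gives the ratio
$2-\Omega(\delta)=2-\Omega(1/\sqrt{\log n})$.
\end{proof}

\subsection{Bounded Degree}\label{sec:degree}
Fix $\xi\in(0,1/2)$ and let $\Delta$ be sufficiently large in terms of $\xi$.
Put
\[
\delta:=(1-\xi)\frac{\ln\ln\Delta}{2\ln\Delta},\qquad
\tau:=\sqrt{(2-\xi)\ln\ln\Delta},
\]
and let $\phi$ be the probability that a standard normal variable is at least
$\tau$. The usual lower bound on the normal tail gives
\begin{equation}\label{eq:phi}
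\phi\ge\frac{e^{-\tau^2/2}}{6\tau}=\frac{(\ln\Delta)^{-1+\xi/2}}{6\tau}.
\end{equation}

\begin{lemma}[Gaussian Sampler]\label{lem:gauss}
Let $g$ be a standard Gaussian vector. Then
$J:=\{v\in M:\langle g,a_v\rangle\ge\tau\}$ is a $(\phi,20/\xi)$-sampler on $M$.
\end{lemma}
\begin{proof}
Each $a_v$ is a unit vector, so $\Pr[v\in J]=\phi$. Fix distinct $u,v\in M$ and
let $q:=4(y_{uv}+\delta)$. If $u,v\in J$, then
$\langle g,a_u+a_v\rangle\ge2\tau$. By \eqref{eq:antipodal}, this centered
Gaussian has variance at most $2q$. Hence
\[
\Pr[u,v\in J]\le e^{-\tau^2/q}.
\]

\textbf{Case $y_{uv}\le\xi\delta/4$.} Using $(1+\xi/4)^2(1-\xi)\le1-\xi/2$, we
get
\[
\frac{\tau^2}{q}\ge\frac{(1-\xi/2)\ln\Delta}{(1+\xi/4)(1-\xi)}
\ge(1+\xi/4)\ln\Delta .
\]
So the probability is at most $\Delta^{-1-\xi/4}$, which is at most
$\phi/\Delta$ by \eqref{eq:phi}.

\textbf{Case $y_{uv}>\xi\delta/4$.} Here $q\le20y_{uv}/\xi$, so it suffices to
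bound the probability by $\phi q$. This is clear if $q\ge1$. If $q<1$, then
$\tau^2/q\ge3\tau^2/4+\tau^2/(4q)$. Since $e^{-t}\le1/t$ for $t>0$,
\[
e^{-\tau^2/q}\le e^{-3\tau^2/4}\cdot\frac{4q}{\tau^2}\le\phi q .
\]
The last step follows from \eqref{eq:phi} because $\tau$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
For Part 1, we may assume $\epsilon<1$. Take $\xi:=\epsilon/3$ and apply
Theorem~\ref{thm:transfer} to the sampler of Lemma~\ref{lem:gauss}, with $M'=M$
and $\lambda=1$. By \eqref{eq:phi}, $\phi/\delta\to\infty$ as
$\Delta\to\infty$, while $\Lambda=20/\xi$ is fixed. So for large $\Delta$ the
maximum in Theorem~\ref{thm:transfer} equals
\[
\frac{2}{1+2\delta}\le2-4\delta+8\delta^2
\le2-(2-3\xi)\frac{\ln\ln\Delta}{\ln\Delta}.
\]

For Part 2, we use the theorem of Austrin, Khot and Safra \cite{AKS11}. It
states that Vertex Cover in graphs of maximum degree $d$ is Unique Games-hard to
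approximate within $2-(2+o_d(1))\ln\ln d/\ln d$. Given such a graph with
$d=\lfloor\Delta/2\rfloor$, add for each edge $uv$ a new vertex adjacent to $u$
and $v$. The new graph has maximum degree at most $\Delta$.

Every vertex cover of the old graph is a feedback vertex set of the new one.
Conversely, a feedback vertex set meets each of the added triangles. Replacing
each new vertex in it by one of its neighbors gives a vertex cover that is no
larger. So the reduction preserves approximation ratios. Finally,
$\ln\ln d/\ln d=(1+o(1))\ln\ln\Delta/\ln\Delta$.
\end{proof}

\section{Conclusion}
The best ratios known for Vertex Cover in general and in bounded-degree graphs
now hold for FVS as well. Our rounding uses the SDP vectors directly. It would
be interesting to know whether there is a black-box reduction that turns any
$(2-\gamma)$-approximation for Vertex Cover into a
$(2-\Omega(\gamma))$-approximation for FVS. We have made no attempt to optimize
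the constants, and the bound of Theorem~\ref{thm:degree} takes effect only for
very large $\Delta$. The best ratios for small degrees remain to be found, as
does the best function $h$ in Theorem~\ref{thm:away}.

\end{document}
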